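# Selmer groups of ordinary abelian varieties in almost all Carlitz towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an ordinary abelian variety over $\mathbb F_q(x)$, with $q$ and $\dim A$ arbitrary. We compute Fitting ideals of tame components of its dual Selmer group along the Carlitz tower at $\mathfrak p$, for almost all primes $\mathfrak p$: they are generated by a fixed power of $p$. As a consequence, for almost all Dirichlet characters $\chi$ of prime conductor $\mathfrak p$, the central value $L(A,\chi\psi,1)$ is non-zero for every character $\psi$ of $p$-power order and $\mathfrak p$-power conductor. The $\chi$-component of the Mordell–Weil group then has rank zero over the whole tower. In these statements the degree of $\mathfrak p$ runs through the prime numbers, or through a set of density one.

## 1. Introduction and notation

### 1.1. Arithmetic Iwasawa theory

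For an elliptic curve over $\mathbb Q$, Rohrlich [Ro] showed that only finitely many twisted central values vanish in a cyclotomic tower. Chinta [Ch] showed that almost no twists of large prime conductor vanish. Both arguments average over Galois orbits, and both need the degree of the $L$-function to be small.

Now let $A$ be an abelian variety over a global field of characteristic $p$. Along the constant field tower, the analogue of Rohrlich's theorem is immediate, because $L(A,s)$ is a rational function of $q^{-s}$. The dual Selmer group along that tower is torsion, by Ochiai and Trihan [OT].

### 1.2. Geometric Iwasawa theory

The geometric towers are generated by torsion points of rank one Drinfeld modules. Their class groups are described by the main conjectures of Anglès, Bandini, Bars and Longhi [ABBL] and of Bley and Popescu [BP]. For Selmer groups of elliptic curves in ramified towers, see [BL] and [TTT]. A main conjecture identifies a Fitting or characteristic ideal with a $p$-adic $L$-function. In this paper we determine the ideal itself, for a typical tower.

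Let $k=\mathbb F_q(x)$, and let $\mathfrak p$ be a prime of $\mathbb F_q[x]$ with residue field $\mathbb F_{\mathfrak p}$. Let $L_m$ be generated by the $\mathfrak p^{m+1}$-torsion of the Carlitz module, and put $L_\infty=\bigcup L_m$. Then
$$G_\infty:=G(L_\infty/k)=\Delta\times\Gamma_\infty,\qquad \Delta=\mathbb F_{\mathfrak p}^\times,\qquad \Gamma_\infty=U^{(1)}_{\mathfrak p}\simeq\mathbb Z_p^{\aleph_0}.$$
We write $\omega_{\mathfrak p}:\Delta\to W(\mathbb F_{\mathfrak p})^\times$ for the Teichmüller character, and $\Lambda_{\mathfrak p}=W(\mathbb F_{\mathfrak p})[[\Gamma_\infty]]$.

Throughout, $A$ is an ordinary abelian variety over $k$. This is a condition on the generic fibre only, and every non-isotrivial elliptic curve satisfies it. In §2.1 we define finitely generated $\Lambda_{\mathfrak p}$-modules $X_{\mathfrak p}^\chi$, for the characters $\chi\ne1$ of $\Delta$. The dual of the $\chi$-component of $\mathrm{Sel}_{p^\infty}(A/L_\infty)$ is a quotient of $X_{\mathfrak p}^\chi$.

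**Theorem 1.1.** *Let $e\ge1$ be prime to $p$. There are an integer $\mu\geq 0$ and infinitely many prime numbers $\ell$ with the following property. As $n\to\infty$ through the integers with $e\mid q^n-1$ and $\ell\nmid q^n-1$, all but $o(q^n/n)$ primes $\mathfrak p$ of degree $n$ satisfy the following.*

1. *$\mathrm{Fitt}_{\Lambda_{\mathfrak p}}(X^\chi_{\mathfrak p})=p^\mu\Lambda_{\mathfrak p}$ for $\chi=\omega_{\mathfrak p}^{e\ell}$.*
2. *$L(A,\chi\psi,1)\ne0$ for every complex character $\chi$ of $\Delta$ with kernel of order $e$, and every character $\psi$ of $\Gamma_\infty$ of finite order.*
3. *$(A(L_\infty)\otimes\mathbb C)^\chi=0$ for every $\chi$ as in (2).*

Consider the pairs $(\mathfrak p,\chi)$ where $\deg\mathfrak p=n$ and $\chi$ is a Dirichlet character modulo $\mathfrak p$. Let $\delta_n$ be the proportion of these for which $L(A,\chi\psi,1)=0$ for at least one $\psi$.

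**Theorem 1.2.** *We have $\delta_n\to0$ along the prime numbers $n$, and also along a set of integers $n$ of density one.*

For $\psi=1$ this is a density one non-vanishing theorem for $L$-functions of arbitrarily large degree over an arbitrary fixed finite field. Monodromy methods give such results after enlarging the constant field [Ul2], [HKR], [Sa1]. The cancellation estimates of [Sa2] need $q$ large in terms of the degree. For quadratic Dirichlet $L$-functions with $q$ fixed, see [KPS]. The statement for all $\psi$ at once concerns infinitely many Galois orbits for each $\mathfrak p$. To our knowledge it is new for every $q$, even for elliptic curves.

**Remark 1.3.** By Weil restriction, the theorems apply to an ordinary abelian variety over any finite separable extension $K/k$, along the towers $KL_\infty$. The real Carlitz towers of [BP] correspond to $(q-1)\mid e$. We do not treat non-ordinary varieties, we do not reach every degree $n$, and we obtain no rate of convergence.

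The proof compares the tower at a varying prime $\mathfrak p$ with the tower at one fixed prime $\mathfrak z$. Explicit $p$-descent, in the spirit of [AM], [Vo] and [Ul1], presents the Selmer group of $\omega_{\mathfrak p}^j$ by a matrix of bounded size. Its entries are sums over the roots of $\mathfrak p$. Regularizing the same sums $\mathfrak z$-adically gives a specialization of the Iwasawa module at $\mathfrak z$. Stepanov's method shows that, for almost all $\mathfrak p$, the first matrix is no more degenerate than the second.

## 2. Carlitz towers and $p$-descent

### 2.1. The Iwasawa modules

Choose a power $Q$ of $q$ such that $A$ extends to an ordinary abelian scheme over
$$U=\operatorname{Spec}\mathbb F_q[x,1/D],\qquad D=x^Q-x.$$
Let $S=\mathbb P^1\smallsetminus U$. For $v\in S$ put $\breve k_v=\overline{\mathbb F}_q((\pi))$. Here $\pi=x-a$ if $v$ is finite and $a$ is a root of $v$, and $\pi=x^{-1/(q-1)}$ if $v=\infty$. For $\mathfrak p\in U$, the field $L_\infty$ embeds in each $\breve k_v$.

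For $N\ge1$, the group scheme $G=A[p^N]$ sits in an exact sequence
$$0\to M\otimes\boldsymbol\mu_{p^N}\to G\to V\to0,$$
where $M$ and $V$ are locally free étale sheaves of $\mathbb Z/p^N$-modules on $U$. Cohomology of group schemes is flat cohomology. We put $\mathcal O=W(\mathbb F_q)$.

**Definition 2.1.** Let $\mathfrak p\in U$ and $U'=U\smallsetminus\{\mathfrak p\}$. Let $U'_m$ be the normalization of $U'$ in $L_m$. Let $\mathcal S_{\mathfrak p}\subseteq\varinjlim H^1(U'_m,A[p^\infty])$ be the group of classes such that

* (i) the image in the cohomology of the étale quotient is locally trivial above $\mathfrak p$;
* (ii) the image in $H^1(\breve k_v,A)$ is zero, for all $v\in S$ and all embeddings of $L_\infty$.

Let $X_{\mathfrak p}$ be its Pontryagin dual, with the action $(s\xi)(c)=\xi(sc)$. Put $X_{\mathfrak p}^\chi=X_{\mathfrak p}\otimes_{\mathbb Z_p[\Delta],\chi}W(\mathbb F_{\mathfrak p})$.

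We call a local class satisfying (ii) *Kummer*. A *coefficient ring* is a local $\mathcal O/p^N$-algebra $R$ which is finite and free. For a continuous character $\rho:G_\infty\to R^\times$, conditions (i) and (ii) define a subgroup
$$\mathrm{Sel}(\rho)\subseteq H^1(U',G\otimes R(\rho^{-1})).$$

**Lemma 2.2.** *If $\rho|_\Delta\ne1$, then $\mathrm{Sel}(\rho)=\mathrm{Hom}_{G_\infty}(X_{\mathfrak p},R(\rho))$, where homomorphisms are continuous. If $\chi\ne1$, the $\chi$-component of $\mathrm{Sel}_{p^\infty}(A/L_m)$ injects into that of $\mathcal S_{\mathfrak p}$.*

*Proof.* The $p$-power torsion points of $A$ over a separable extension inject into the étale quotient, which is unramified at $\mathfrak p$. Since $G_\infty$ is its own inertia group at $\mathfrak p$, it acts trivially on $A(L_\infty)[p^\infty]$. It also acts trivially on the local invariants of the étale quotient above $\mathfrak p$, and on its unramified cohomology. None of these groups contributes to a non-trivial component. Both claims now follow by inflation and restriction. ∎

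### 2.2. Cocycles for ordinary group schemes

Lift $U$ to $(\mathcal O/p^N)[x,1/D]$, with the $\mathcal O$-linear Frobenius $\sigma(x)=x^q$. This gives a sheaf of rings $\widetilde{\mathcal O}$ on $U_{\text{ét}}$. Define
$$C\Big(\sum_{0\le i<q}x^i\sigma(a_i)\Big)=a_0 .$$
The same definitions apply to $W_N(\mathbb B)((\pi))$ and its étale algebras, for a perfect $\overline{\mathbb F}_q$-algebra $\mathbb B$. There $\pi=x-[a]$ if $v$ is finite, and $\sigma$ acts on $W_N(\mathbb B)$ by the $q$-Frobenius $F$.

We have $(x-y)^{q^N}\equiv(x^q-y^q)^{q^{N-1}} \pmod{p^N}$. Therefore
$$C\text{ sends a pole of order }m\text{ to a pole of order at most }m/q+q^N.\tag{2.1}$$
In particular, if $f=C(\phi f)+f'$, the poles of $f$ are bounded in terms of those of $\phi$ and $f'$.

Let $\nu$ be the étale sheaf $\mathbb G_m/p^N$, and let $\partial=x\,d/dx$. For a unit $u$ with lift $\tilde u$, define Coleman's logarithmic derivative
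$$\mathrm{col}(u)=C^N(\partial\tilde u/\tilde u).$$
It does not depend on the lift, because $C\partial=q\partial C$. It is fixed by $C$, because $C$ is the trace on forms $a\,dx/x$ and the norm of $\tilde u$ is another lift of $u$. We obtain
$$\nu\otimes\mathcal O\xrightarrow{\ \sim\ }\ker(C-1\mid\widetilde{\mathcal O}).\tag{2.2}$$
For $N=1$ this is Cartier's theorem together with Galois descent from $\mathbb F_q$. The general case follows by dévissage.

Let $\kappa:V\to M\otimes\nu$ be the connecting map of $G$. The direct image of $G$ on the étale site is the complex $[V\to M\otimes\nu]$, in degrees $0$ and $1$. Put $\mathcal V=V\otimes\widetilde{\mathcal O}$ and $\mathcal M=M\otimes\widetilde{\mathcal O}$, with $\sigma$ and $C$ acting on the second factor. Both are free over $U$, and we fix bases in which to measure poles. By (2.2), $\kappa$ extends to a linear map $\mathcal V\to\mathcal M$ with $C\kappa\sigma=\kappa$.

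The Artin–Schreier–Witt sequence and (2.2) give
$$H^1(Z,G)\otimes\mathcal O=\frac{\{(h,\eta)\in\mathcal V(Z)\oplus\mathcal M(Z):\ \eta=C(\eta+\kappa h)\}}{\{(\sigma f-f,\ \kappa f):f\in\mathcal V(Z)\}},\tag{2.3}$$
when $Z$ is affine and étale over $U$, or $Z=\operatorname{Spec}\breve k_v$.

Explicitly, a $G$-torsor gives a $V$-torsor $Z_1\to Z$ and a $\kappa$-equivariant section $u\in(M\otimes\nu)(Z_1)$. Choose $f\in\mathcal V(Z_1)$ equivariant for translation by $V$, and put $(h,\eta)=(\sigma f-f,\ \kappa f-\mathrm{col}\,u)$. This recipe also works over $\mathbb B((\pi))$, and commutes with base change in $\mathbb B$.

**Lemma 2.3.** *Let $v\in S$.*

1. *The Kummer classes over $\breve k_v$ have representatives with uniformly bounded poles.*
2. *Among the cocycles with poles of order at most $B$, the Kummer ones are defined by a set of equations $\sum c_{i,j}F^i(z_j)=0$. Here the sums are finite, $c_{i,j}\in W_N(\overline{\mathbb F}_q)$, and the $z_j$ are the Laurent coefficients of the cocycle.*

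*Proof.* Through the Greenberg transform of the Néron model, $A(\breve k_v)$ is a proalgebraic group in the sense of [Se]. Cover it by finitely many affine opens $\operatorname{Spec}\mathbb B$, and apply the recipe to the universal points. This gives, locally in $P$, a cocycle $\xi_P$ depending algebraically on $P$. Part (1) follows.

The coboundaries with bounded poles come from elements $f$ with bounded poles, by (2.1). They are thus the image of a homomorphism of proalgebraic groups, and form a closed subgroup. Hence the pairs $(P,\xi)$ for which $\xi$ represents $P$ form a proalgebraic group. Its projection to $\xi$ is closed, and so is the $\mathcal O$-span of that projection, which is the group of Kummer cocycles.

This group is therefore determined by its images in the finite truncations $W_N^m$. The quotient of $W_N^m$ by such an image embeds in a power of $W_N$, and homomorphisms of perfect Witt groups are Laurent polynomials in the $p$-Frobenius [DG, V, §1]. Finally, stability under $[\mathbb F_q^\times]$ allows us to separate the exponents according to their class modulo $[\mathbb F_q:\mathbb F_p]$. This gives equations involving only $F$. ∎

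### 2.3. Goss characters

Fix a positive multiple $J$ of $p^N$. Let $R$ be a coefficient ring, and let $t\in R$ be such that $D(t)$ is a unit. Let $\mathfrak p$ be the prime vanishing at the residue class of $t$. Put
$$g=(t-x)^J,\qquad\Psi=C\circ g^{-1}.$$

On a finite étale cover of $U'$ there is a unit $\mathbf e$ of $\widetilde{\mathcal O}\otimes_{\mathcal O}R$ with $\sigma\mathbf e=g\mathbf e$. The Frobenius element of a monic prime $f$ multiplies $\mathbf e$ by $\prod_{f(a)=0}(t-[a])^J$. Since $p^N\mid J$, this depends only on $f(t)\bmod p$. By the Carlitz reciprocity law, the Galois action on $\mathbf e$ is the character
$$\rho_t:G_\infty\to R^\times,\qquad \rho_t(u)=(\text{any lift of }u(t\bmod p))^J.$$
In particular $\rho_t|_\Delta=\omega_{\mathfrak p}^J$. We write $\mathcal V_R=\mathcal V(U)\otimes_{\mathcal O}R$, and similarly $\mathcal M_R$.

**Proposition 2.4.** *For every sufficiently large $B$ there is a set $\mathcal E$ of linear forms with the following properties. Each form involves finitely many Laurent coefficients at $S$ and has coefficients in $\mathcal O[t,1/D(t)]$. Neither $B$ nor $\mathcal E$ depends on $(R,t)$. If $\rho_t|_\Delta\neq1$, then $\mathrm{Sel}(\rho_t)$ is the module of pairs $(h,\eta)\in\mathcal V_R\oplus\mathcal M_R[1/\mathfrak p]$, with poles of order at most $B$ on $S$, such that*
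$$\eta=\Psi(\eta+\kappa h),\qquad \Xi(h,\eta)=0\quad(\Xi\in\mathcal E),\tag{2.4}$$
*modulo those of the form $(g\sigma f-f,\kappa f)$ with $f\in\mathcal V_R$. The elements $f$ which occur have uniformly bounded poles.*

*Proof.* Tensor the complexes behind (2.3) with $R(\rho_t^{-1})$, and write cocycles as $(h\mathbf e,\eta\mathbf e)$. This gives the first equation and the shape of the coboundaries, with poles allowed at $\mathfrak p$.

The operator $g\sigma$ is topologically nilpotent on the completion of $\mathcal V_R$ at $\mathfrak p$, so $g\sigma-1$ is bijective there. Hence (i) holds if $h$ is regular at $\mathfrak p$. Conversely, suppose $h=g\sigma f-f$ locally. Subtracting the coboundary of a global element with the same polar part as $f$ makes $h$ regular. Also, if $g\sigma f-f$ is regular then so is $f$, because $V\otimes R(\rho_t^{-1})$ has no local invariants.

Let $v\in S$ be finite. Over $\breve k_v$ we have
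$$\mathbf e=e_0\prod_{l\ge0}\sigma^l\big(g([a])/g\big),\qquad Fe_0=g([a])\,e_0,$$
where $e_0$ is a constant unit. At $\infty$ the formula is the same, with $(1-t/x)^{-J}$ inside the product, an extra factor $\pi^{-J}$, and $Fe_0=\pm e_0$.

Suppose (ii) holds. By Lemma 2.3(1), $h=h_0+g\sigma f-f$ over $\breve k_v$, where $h_0$ has bounded poles. By (2.1), the Galois conjugates of $f$ over $k_v$ differ from $f$ by elements with bounded poles. So the polar part of $f$ beyond a fixed order is defined over $k_v$. Removing it by an element of $\mathcal V_R$, we may assume that $h$ has bounded poles on $S$. Then (2.1) bounds the poles of $\eta$, and of the remaining $f$.

Finally, apply the equations of Lemma 2.3(2) to $(h\mathbf e,\eta\mathbf e)$ and divide by $e_0$. They become $R$-linear forms with coefficients in $W_N(\overline{\mathbb F}_q)[t,1/D(t)]$. Expanding in a basis of $W_N(\overline{\mathbb F}_q)$ over $\mathcal O/p^N$ gives $\mathcal E$. ∎

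Taking $R=W_N(\mathbb F_{\mathfrak p})$ and $t=[x\bmod\mathfrak p]$ gives $\rho_t=\omega_{\mathfrak p}^J$. In this case (2.1) also bounds the poles of $\eta$ at $\mathfrak p$, in terms of $N$ and $J$ alone. So $\mathrm{Sel}(\omega_{\mathfrak p}^J)$ is finite. By Nakayama's lemma, $X_{\mathfrak p}^\chi$ is finitely generated for $\chi\ne1$.

## 3. Fitting ideals for almost all primes

### 3.1. Review of results from crystalline cohomology

For a finite abelian extension $K/k$, put $S_p(A/K)=T_p\mathrm{Sel}_{p^\infty}(A/K)\otimes\mathbb Q$. Kato and Trihan [KT] identify this space, functorially, with the Frobenius invariants of the pure part of the first rigid cohomology of the Dieudonné isocrystal of $A$. The trace formula and Poincaré duality then give the following.

**Theorem 3.1 (Kato–Trihan).** *Let $\xi$ be a character of $G(K/k)$. Put $H=(S_p(A/K)\otimes\overline{\mathbb Q}_p)^\xi$ and $H'=(S_p(A^\vee/K)\otimes\overline{\mathbb Q}_p)^{\xi^{-1}}$.*

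1. *If $H=0$, then $L(A,\xi,1)\neq0$, under any isomorphism $\overline{\mathbb Q}_p\simeq\mathbb C$.*
2. *$\dim\varepsilon H=\dim\varepsilon^\vee H'$ for every idempotent $\varepsilon\in\mathrm{End}_k(A)\otimes\overline{\mathbb Q}_p$.*

We will also use the following facts about a smooth curve over a finite field.

**Theorem 3.2.**

1. *([BM], [Tr].) The Dieudonné functor is fully faithful on $p$-divisible groups up to isogeny. The isocrystal of a potentially semistable group is overconvergent.*
2. *([dJ], [Pa, Theorems 1.1 and 1.2].) The overconvergent $F$-isocrystal of an abelian scheme $A$ is semisimple. Its endomorphisms come from $\mathrm{End}(A)\otimes\mathbb Q_p$.*
3. *([DA, Theorem 1.1.1].) For an overconvergent $F$-isocrystal with constant slopes, the convergent monodromy group is the stabilizer of the slope filtration in the overconvergent monodromy group.*

### 3.2. The main result

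We now prove Theorem 1.1(1). We use the following proposition, whose proof is deferred to §3.6.

**Proposition 3.3.** *If $\mathfrak z\in U$ and $\chi^2\ne1$, then $\mathrm{Fitt}(X^\chi_{\mathfrak z})\ne0$.*

Call $(\mathfrak z,\chi)$ *admissible* if $\mathfrak z\in U$, $|\mathbb F_{\mathfrak z}^\times|>2e$, and $\chi=\omega_{\mathfrak z}^{ej}$ with $j$ prime to $|\mathbb F_{\mathfrak z}^\times|$. Let $\mu$ be the largest integer such that
$$\mathrm{Fitt}(X_{\mathfrak z}^\chi)\subseteq p^\mu\Lambda_{\mathfrak z}\quad\text{for all admissible }(\mathfrak z,\chi).\tag{3.1}$$
It is finite by Proposition 3.3. Fix an admissible pair $(\mathfrak z,\chi_0)$ and an element $p^\mu\Theta\in\mathrm{Fitt}(X^{\chi_0}_{\mathfrak z})$ whose reduction $\bar\Theta$ modulo $p$ is non-zero. Put $d=\deg\mathfrak z$.

Following Sinnott [Si], view $\bar\Theta$ as a measure on $U_{\mathfrak z}^{(1)}$, and consider the continuous function
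$$\mathbb Z_p\to k_{\mathfrak z},\qquad y\mapsto\int u^y\,d\bar\Theta(u).$$
By the non-archimedean Stone–Weierstrass theorem, the functions $u^{1+pi}$ with $i\geq0$ span a dense space of continuous functions. So the integral is non-zero on a non-empty open subset of $\mathbb Z_p^\times$. By Dirichlet's theorem there are infinitely many primes $\ell$ with
$$\omega_{\mathfrak z}^{e\ell}=\chi_0,\qquad\int u^{e\ell}\,d\bar\Theta\ne0.\tag{3.2}$$
These are the primes of Theorem 1.1. Fix one of them, fix a multiple $N>\mu$ of $d$, and put $J=e\ell q^N$. Then (3.2) also holds with $J$ in place of $e\ell$.

**Proposition 3.4.** *For all but $o(q^n/n)$ primes $\mathfrak p$ of degree $n$, the $W_N(\mathbb F_{\mathfrak p})$-module $\mathrm{Sel}(\omega_{\mathfrak p}^J)$ has length at most $\mu$.*

*Proof of Theorem 1.1(1).* Let $\mathfrak p$ be as in Proposition 3.4, with $n$ large and $\ell\nmid q^n-1$. Put $\chi=\omega_{\mathfrak p}^J$. By Lemma 2.2, and since $N>\mu$, the $\Gamma_\infty$-coinvariants of $X_{\mathfrak p}^\chi$ have length at most $\mu$. So $\mathrm{Fitt}(X_{\mathfrak p}^\chi)$ contains an element whose augmentation has valuation at most $\mu$.

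The pair $(\mathfrak p,\chi)$ is admissible, so this element is divisible by $p^\mu$, by (3.1). It is therefore $p^\mu$ times a unit, and $\mathrm{Fitt}(X_{\mathfrak p}^\chi)=p^\mu\Lambda_{\mathfrak p}$. Finally, $\omega_{\mathfrak p}^{e\ell}$ is a Frobenius conjugate of $\chi$. ∎

The next two subsections prove Proposition 3.4.

### 3.3. A linear system of bounded size

Choose $B$ in Proposition 2.4 with $(B+J)/q+q^N\le B$. Put $t_l=t^{q^l}$. A *polar part at $y$* is a vector whose entries have the form $\sum_{1\le i\le B}c_i(x-y)^{-i}$. The operator $C$ sends polar parts at a unit $y$ to polar parts at $y^q$.

Our unknown is $\xi=(h,\eta_0,\eta_1)$. Here $h$ and $\eta_0$ are regular on $U$, with poles of order at most $B$ on $S$, and $\eta_1$ is a polar part at $t_1$. Define $\eta_{l+1}$ to be the polar part of $\Psi\eta_l$ at $t_{l+1}$.

If $t-t_l$ is a unit, then $\Psi\eta_l-\eta_{l+1}$ has poles only at $S$ and $t_1$, of bounded order. Both this difference and $\eta_{l+1}$ are obtained from $\eta_l$ by fixed matrices over
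$$(\mathcal O/p^N)\big[t,\ y,\ 1/\big(D(t)D(y)(t-y)\big)\big],\tag{3.3}$$
evaluated at $y=t_l$. Define matrices $\mathbf T_m$ and $\mathbf S_m$, depending on $t$, by $\mathbf T_m\xi=\eta_m$ and
$$\mathbf S_m\xi=\Big(\Psi(\eta_0+\kappa h)-\eta_0-\eta_1+\sum_{1\le l<m}(\Psi\eta_l-\eta_{l+1}),\ \ \Xi\big(h,\textstyle\sum_{0\le l<m}\eta_l\big)_{\Xi\in\mathcal E}\Big).$$

Let $\vartheta$ be an indeterminate and $\vartheta_a=\vartheta^{1/q^a}$. Let $\mathfrak p$ have large degree $n$, let $\theta$ be a root of $\mathfrak p$, and take $t=[\theta]$. Then $t_n=t$. A solution of (2.4) has a partial fraction expansion $\eta=\eta_0+\eta_1+\dots+\eta_n$, and its polar parts obey the recursion above.

Write $n=m+a$. The last points are $t_{m+i}=[\theta^{1/q^a}]^{q^i}$, for $0\le i\le a$. So (2.4) takes the form
$$(\mathbf S_m+\mathbf B_a\mathbf T_m)\,\xi=0.\tag{3.4}$$
Here $\mathbf B_a$ collects the contributions of $\eta_m,\dots,\eta_n$. It is the value at $\theta^{1/q^a}$ of a matrix over $W_N(\mathbb F_q(\vartheta_a))$ which does not depend on $m$.

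Call $\xi$ *trivial* if it has the form $(g\sigma f-f,\kappa f,0)$. The length of the module of trivial vectors is determined by the elementary divisors of two fixed matrices in $t$. It therefore takes its generic value $b_0$ for all but finitely many $\theta$. For these $\theta$,
$$\operatorname{length}\mathrm{Sel}(\omega_{\mathfrak p}^J)\le\operatorname{length}\ker(\mathbf S_m+\mathbf B_a\mathbf T_m)-b_0.\tag{3.5}$$
This inequality remains true if rows of the matrix are deleted.

### 3.4. Comparison with the tower at $\mathfrak z$

Let $\zeta=x\bmod\mathfrak z$, and put
$$\mathcal R=W_N(\mathbb F_{\mathfrak z})[[\tau]],\qquad\mathcal K=\mathcal R[1/\tau],\qquad t=[\zeta]+\tau .$$
The ring $\mathcal K$ is local and Artinian, with maximal ideal $(p)$. All $t-t_l$ with $l\geq1$ are units in it, so $\eta_l$, $\mathbf S_m$ and $\mathbf T_m$ are defined over $\mathcal K$.

Let $\widehat{\mathcal M}$ be the $\tau$-adic completion of $\mathcal M(U\smallsetminus\{\mathfrak z\})\otimes_{\mathcal O}\mathcal R$, with $\tau$ inverted. It contains every $\eta_l$. The operator $\Psi$ and the forms $\Xi$ extend to it by continuity. A power series over $\mathcal K$ or $\widehat{\mathcal M}$ is called *convergent* if its radius of convergence is positive.

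**Lemma 3.5.** *There is a multiple $r$ of $d$ with the following property. Put $\gamma=\prod_{0\le i<r}(t-[\zeta]^{q^i})^{-J}$ and $u_m=t_m-[\zeta]$. For large $m$ divisible by $r$, each entry of $\mathbf T_m$ and $\mathbf S_m$, as well as the sum $\sum_{1\le l<m}\eta_l\in\widehat{\mathcal M}$, has the form*
$$c+\gamma^{m/r}\,Y(u_m).\tag{3.6}$$
*Here $c$ and the convergent series $Y$ do not depend on $m$. The constant term $c$ is unique, and it is zero for $\mathbf T_m$.*

*Proof.* In our basis, $\Psi^r$ is multiplication by a matrix $\Phi$, followed by $C^r$ on each entry. Choose $r$ so divisible that $\Phi([\zeta])$ is the scalar $\gamma$, and so that $C^r$ is idempotent on the finite module of polar parts at $1$ over $\mathbb Z/p^N$.

Put $u=x-[\zeta]$. For $ri\geq N$, the polynomial $\sigma^{ri}u$ is divisible by $u^{q^{ri-N}}$. Hence the product $\mathbf F=\prod_{i\ge0}\sigma^{ri}(\gamma\Phi^{-1})$ is an invertible convergent matrix series in $u$. It satisfies $\Phi\mathbf F=\gamma\,\sigma^r\mathbf F$.

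For large $m$, write $\eta_m$ as the polar part of $\gamma^{m/r}\mathbf F\cdot\alpha_m(x/t_m)$, where $\alpha_m$ is a polar part at $1$. Since $C^r(\sigma^r(f)f')=fC^r(f')$, the recursion becomes $\alpha_{m+r}=C^r\alpha_m$. So $\alpha_m$ is eventually constant. This proves the claim for $\mathbf T_m$.

By (3.3), the increment of each of the other sequences from $m$ to $m+r$ is then $\gamma^{m/r}Y_0(u_m)$, with $Y_0$ convergent. The series
$$Y(u)=\frac{Y_0(0)}{\gamma-1}-\sum_{i\ge0}\gamma^i\big(Y_0(\sigma^{ri}u)-Y_0(0)\big)$$
is convergent and solves $\gamma Y(\sigma^ru)-Y(u)=Y_0(u)$. Summing gives (3.6).

For uniqueness, note that the valuation of $\gamma^{m/r}$ tends to $-\infty$ linearly, while that of $u_m$ tends to $+\infty$ exponentially. If (3.6) vanishes for large $m$, we get first $Y(0)=0$ and then $c=0$. ∎

Let $\mathbf S_\infty$ be the constant term of $\mathbf S_m$, and let $b_1$ be the length of its kernel over $\mathcal K$.

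**Lemma 3.6.** *We have $b_1\le\mu+b_0$.*

*Proof.* Let $\mathbf S_\infty\xi=0$. Let $\eta^\sharp\in\widehat{\mathcal M}$ be the constant term of $\sum_{1\le l<m}\eta_l$, and put $\eta=\eta_0+\eta^\sharp$. The first component of $\mathbf S_m\xi$ equals
$$\Psi\Big(\sum_{0\le l<m}\eta_l+\kappa h\Big)-\sum_{0\le l<m}\eta_l-\eta_m.$$
Taking constant terms shows that $(h,\eta)$ satisfies (2.4).

Clear powers of $\tau$, and apply Proposition 2.4 and Lemma 2.2 to the rings $\mathcal R/\tau^i$. We obtain a $\mathcal K$-linear map
$$\ker\mathbf S_\infty\to\mathrm{Hom}_{\Lambda_{\mathfrak z}}(X_{\mathfrak z}^{\chi_0},\mathcal K(\rho_t)).$$
Modulo $p$, the character $\rho_t$ is $u\mapsto u^J$. So $\rho_t(\Theta)$ is a unit of $\mathcal K$, by (3.2). The Fitting ideal of $X_{\mathfrak z}^{\chi_0}\otimes\mathcal K$ thus contains $p^\mu\ne0$, and the target has length at most $\mu$.

It remains to show that a vector $\xi$ mapping to zero is trivial. By compactness, $(h,\eta)=(g\sigma f-f,\kappa f)$ for some $f$ regular on $U$. So $\eta^\sharp$ has no singularity at $\mathfrak z$. For a polynomial $P(x)$ and $i>B$, take the total residue at $\mathfrak z$ of $P\cdot(x^{q^d}-x)^i\eta^\sharp\,dx$. This gives
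$$\sum_{l\ge1}\operatorname{Res}_{t_l}\big(P\cdot(x^{q^d}-x)^i\,\eta_l\,dx\big)=0,$$
because this series converges, and so equals its constant term.

Let $i$ be a large power of $p$. The $l$-th term is then a unit of $\mathcal R$ times $\tau^{iq^l}\operatorname{Res}(P\eta_l\,dx)$, and the last residue lies in $\tau^{-O(l)}\mathcal R$. Dividing by $\tau^{iq}$ and letting $i\to\infty$, we find $\operatorname{Res}(P\eta_1\,dx)=0$ for all $P$. Hence $\eta_1=0$, and $\xi$ is trivial. ∎

*Proof of Proposition 3.4.* Since $\mathcal K$ is Artinian, finitely many rows of $\mathbf S_\infty$ define its kernel. We keep only these rows, in all our matrices.

Put $\mathbb K=\mathbb F_q(\vartheta)$ and $t=[\vartheta]$. For $r\mid m$, let $z_m$ be the point of affine space over $\mathbb K$ whose coordinates are $y=\vartheta^{q^m}$ and the Witt coordinates of $\mathbf S_m$ and $\mathbf T_m$. We check the hypotheses of Proposition 4.1.

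*Degrees.* Say that a Witt vector has size at most $H$ if its $i$-th coordinate is a polynomial of degree at most $p^iH$. Such bounds are preserved by sums and add under products. The matrices (3.3) at step $l$ have size $O(q^l)$ after multiplication by a fixed power of $[D(\vartheta)D(\vartheta^{q^l})(\vartheta-\vartheta^{q^l})]$. So the coordinates of $z_m$ have numerators and a common denominator of degree $O(q^m)$. They are regular at every $\theta$ of large degree $n\geq m$.

*The variety.* Put $\mathbb L=\mathbb F_{\mathfrak z}((\bar\tau))$ and $\vartheta=\zeta+\bar\tau$. Embed $\mathcal K$ in $W_N(\mathbb L)$ by $t\mapsto[\vartheta]$. Then $\gamma=[\bar\gamma]$, since $p^N\mid J$. By Lemma 3.5, for large $m$,
$$z_m=\mathbf z(\bar\tau^{q^m},\bar\gamma^{m/r}).$$
Here $\mathbf z(y',T)$ is a vector of polynomials in $T$ whose coefficients are convergent series in $y'$ over $\mathbb L$, and
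$$\mathbf z(y',0)=(\zeta+y',\ \mathbf S_\infty,\ 0).\tag{3.7}$$
Let $\mathcal Y$ be the irreducible variety over $\mathbb K$ with generic point $\mathbf z$. A non-zero polynomial in $T$ with such coefficients does not vanish at $(\bar\tau^{q^m},\bar\gamma^{m/r})$ for large $m$, because the lowest power of $y'$ dominates. This is hypothesis (b).

*The exceptional locus.* The length of the kernel of a matrix over $W_N$ of a perfect field is the dimension of that kernel as an algebraic group, so it is upper semicontinuous. Hence the condition
$$\operatorname{length}\ker(\mathbf S+\mathbf B\mathbf T)>b_1$$
defines a closed subscheme $\mathcal Z$ of the product of $\mathcal Y$ with the space of all matrices $\mathbf B$.

The generic fibre of $y:\mathcal Y\to\mathbb A^1$ is irreducible and contains the point (3.7). Its geometric components are conjugate. So each of them contains a point at which $\mathbf T=0$ and $\ker\mathbf S$ has length $b_1$. Such a point lies outside $\mathcal Z$ for every $\mathbf B$. Thus the fibre of $\mathcal Z$ over $(y,\mathbf B)$ has dimension at most $\dim\mathcal Y-2$, for generic $y$ and all $\mathbf B$. By constructibility, this holds for all $y$ outside a finite subset of $\overline{\mathbb K}$.

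The elements $\vartheta_a$ are distinct, so the bound holds for the fibre over $(\vartheta_a,\mathbf B_a)$ when $a$ is large. Let $I_a$ be the ideal of that fibre. The fibres of $\mathcal Z$ have only finitely many Hilbert functions, which gives hypothesis (c).

*Conclusion.* Let $n=m+a$, with $m$ large, and suppose that $\mathrm{Sel}(\omega_{\mathfrak p}^J)$ has length greater than $\mu$. Each root $\theta$ of $\mathfrak p$ satisfies $\theta^{q^m}=\theta^{1/q^a}$. By (3.5) and Lemma 3.6, $z_m(\theta)$ satisfies the equations of $I_a$.

Given $\epsilon>0$, choose a large $a$ in each class modulo $r$, and use the one congruent to $n$. By Proposition 4.1, there are at most $\epsilon q^n$ such $\theta$ when $n$ is large. Each $\mathfrak p$ has $n$ roots, and the proposition follows. ∎

### 3.5. Results on $L$-values and Mordell–Weil groups

*Proof of Theorem 1.1(2) and (3).* The kernel of $\omega_{\mathfrak p}^{e\ell}$ has order $e$. Any complex $\chi$ with the same kernel corresponds to it under some isomorphism $\overline{\mathbb Q}_p\simeq\mathbb C$. By part (1), $p^\mu$ kills $X_{\mathfrak p}^\chi$. By Lemma 2.2, it kills the $\chi$-component of $\mathrm{Sel}_{p^\infty}(A/L_m)$ for every $m$. This gives (3), and Theorem 3.1(1) gives (2). ∎

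*Proof of Theorem 1.2.* Let $\delta_n(e)$ be the proportion of primes of degree $n$ for which Theorem 1.1(2) fails. It is zero if $e\nmid q^n-1$. The integers $n$ with $\ell\mid q^n-1$ have density $1/\mathrm{ord}_\ell(q)$, and they include at most one prime if $\ell>q$. Since $\ell$ can be taken arbitrarily large, $\delta_n(e)\to0$ on average, and along the primes.

The mean of $\log|\ker\chi|$ over the characters modulo $\mathfrak p$ is at most
$$s_n=\sum_{\ell\mid q^n-1}\frac{\log\ell}{\ell-1}.$$
By Markov's inequality, $\delta_n\le\sum_{e\le e_1}\delta_n(e)+s_n/\log e_1$ for every $e_1>1$. So it suffices to bound $s_n$ along the primes and on average.

If $n$ is prime, each $\ell$ in the sum divides $q-1$ or exceeds $n$, so $s_n=O(1)$. In general, the primes with $\mathrm{ord}_\ell(q)\le y$ have product at most $q^{y^2}$. The sum of $\log\ell/(\ell-1)$ over them is therefore $O(\log 2y)$. Hence
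$$\sum_{\ell\neq p}\frac{\log\ell}{(\ell-1)\,\mathrm{ord}_\ell(q)}<\infty,$$
and this series bounds the averages of $s_n$. ∎

### 3.6. The Fitting ideal is non-zero

We prove Proposition 3.3. As in Perrin-Riou's work [PR], it suffices to find a $\mathbb Z_p$-extension with a non-degenerate height pairing.

Let $K=L_0$ be the bottom layer of the tower at $\mathfrak z$, and put $U'=U\smallsetminus\{\mathfrak z\}$. We have $\mathrm{End}_K(A)=\mathrm{End}_k(A)$, since $K/k$ is totally ramified at a place of good reduction. Let $E$ be a finite extension of $W(\mathbb F_{\mathfrak z})[1/p]$ which splits $\mathrm{End}(A)\otimes\mathbb Q$. Put
$$H=(S_p(A/K)\otimes E)^\chi,\qquad H'=(S_p(A^\vee/K)\otimes E)^{\chi^{-1}}.$$
Let $\varepsilon$ be a primitive idempotent of $\mathrm{End}(A)\otimes E$, and let $\mathcal G=\varepsilon(A[p^\infty]\otimes E)$, up to isogeny.

The next lemma is a form of Bashmakov–Ribet Kummer theory [Ri]. Ambrosi [Am] applies [DA] in a similar way to the classes of rational points.

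**Lemma 3.7.** *Let $w_1,\dots,w_j\in\varepsilon H$ be linearly independent. Then the class $w=(w_1,\dots,w_j)$ does not come from a proper subobject of $\mathcal G^j$.*

*Proof.* Put $\Sigma=S_p(A/K)$, and form the universal extension of $A[p^\infty]$ defined by $\Sigma$. At each bad place, a multiple of any class in $\Sigma$ comes from a point of the formal group. So this extension is potentially semistable. By Theorem 3.2(1) it gives an extension of covariant overconvergent $F$-isocrystals
$$0\to\mathbb D\to\widetilde{\mathbb D}\to\Sigma\otimes\mathbf 1\to0.$$

Let $\mathcal U$ be the kernel of the map between the overconvergent monodromy groups of $\widetilde{\mathbb D}$ and $\mathbb D$. It corresponds to a subobject of $\mathrm{Hom}(\Sigma,\mathbb D)$. By Theorem 3.2(2), it is an intersection of kernels of maps $\upsilon\mapsto\sum\alpha_i\upsilon(s_i)$, with $\alpha_i\in\mathrm{End}(A)\otimes\mathbb Q_p$ and $s_i\in\Sigma$.

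For such a map, the extension defined by $\sum\alpha_is_i$ has reductive monodromy. So it splits as an isocrystal, and then as an $F$-isocrystal by weights. Full faithfulness gives $\sum\alpha_is_i=0$. Hence $\mathcal U$ contains all $\mathrm{End}(A)$-linear maps.

The group $\mathcal U$ preserves the slope filtration. By Theorem 3.2(3) it lies in the convergent monodromy group. So if $w$ comes from a subobject $\mathcal G'$, every $\upsilon(w)$ with $\upsilon\in\mathcal U\otimes E$ lies in the isocrystal of $\mathcal G'$. These vectors fill the isocrystal of $\mathcal G^j$, because $\varepsilon$ is primitive and the $w_i$ are independent. ∎

*Proof of Proposition 3.3.* Let $\Pi=\pi_1(U')$, and fix a decomposition group $\Pi_{\mathfrak z}$. From now on, $V$ and $M$ denote the inverse limits over $N$, tensored with $E(\chi^{-1})$. Let $\mathcal N$ be the inverse limit of the sections of $\nu$ on the universal cover of $U'$, tensored with $E$. Then $\mathcal N^\Pi=\mathbb G_m(U')^\times\otimes E$. A class in $H^1(\Pi,\mathcal N)$ gives a Brauer class. It is determined by its local invariants at $S\cup\{\mathfrak z\}$, and these sum to zero.

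*The pairing.* A class $w\in H$ is represented by a pair $(c,u)$, where $c$ is a cocycle in $V$, $u\in M\otimes\mathcal N$, and $su-u=\kappa c_s$ for $s\in\Pi$. Since $\chi$ is ramified at $\mathfrak z$, there is a unique representative with $c=0$ on $\Pi_{\mathfrak z}$. Likewise $w'\in H'$ is represented by $(c',u')$, with $c'$ valued in $M^*$ and $u'\in V^*\otimes\mathcal N$. With suitable signs in these dualities, the Weil pairing $w\cup w'$ is the class of
$$z_s=\langle u,c'_s\rangle+\langle c_s,su'\rangle=\langle u,c'_s\rangle+\langle c_s,u'\rangle+\langle\kappa c_s,c'_s\rangle.\tag{3.8}$$

Local points of $A$ and $A^\vee$ are orthogonal [Mi, III, §7]. So $z_s=s\beta-\beta$ for some $\beta\in\mathcal N$, and $\beta$ is fixed by $\Pi_{\mathfrak z}$. Let $\mathbf b(w,w')$ be its class in
$$\mathcal B=(\widehat{k_{\mathfrak z}^\times}\otimes E)\big/(\mathbb G_m(U')^\times\otimes E).$$

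*The map $\mathbf b:\varepsilon H\otimes\varepsilon^\vee H'\to\mathcal B$ is injective.* Suppose that $\sum_{i\le j}\mathbf b(w_i,w_i')=0$, with the $w_i$ independent. Apply (3.8) to $A^j$ and the classes $w=(w_i)$ and $w'=(w'_i)$. Localization at $\mathfrak z$ is injective on $\mathcal N$, by (2.2). So we can take $\beta=0$, and then $z_s=0$ for all $s$.

Replace $s$ by $\iota s$, with $\iota$ in the inertia group at $\mathfrak z$. The three terms of (3.8) are multiplied by $\chi(\iota)$, $\chi(\iota)^{-1}$ and $1$. These characters are distinct, so each term vanishes.

Let $V_1$ be the span of the $c_s$. Let $M_1\subseteq(\varepsilon M)^j$ be the annihilator of the $c'_s$. Both are $\Pi$-stable. We have $u\in M_1\otimes\mathcal N$, and hence $\kappa V_1\subseteq M_1\otimes\mathcal N$. So $w$ comes from the subobject $(V_1,M_1)$ of $\mathcal G^j$. By Lemma 3.7 this subobject is everything. Therefore $c'=0$, and $u'=0$ because it annihilates $V_1$. Thus $w'=0$.

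*Choice of a direction.* Consider the continuous homomorphisms $\lambda:G_\infty\to\mathbb Z_p$ which vanish on the decomposition groups at $S$. By class field theory they define linear forms on $\mathcal B$ which separate points. So the pairings $\lambda\circ\mathbf b$ span all bilinear forms on $\varepsilon H\times\varepsilon^\vee H'$. These two spaces have equal dimension, by Theorem 3.1(2). We can therefore fix $\lambda$ such that $\lambda\circ\mathbf b$ is non-degenerate, for each $\varepsilon$ in a decomposition of $1$.

*Conclusion.* Suppose that $\mathrm{Fitt}(X_{\mathfrak z}^\chi)=0$. The base change of $X_{\mathfrak z}^\chi$ along $(1+T)^\lambda$ then surjects onto $E[[T]]$. By Lemma 2.2 we obtain a class $w+T\dot w$ with coefficients in $E[T]/T^2$, satisfying (i) and (ii), with $w\ne0$.

Up to a finite group, (ii) is the usual Selmer condition [Mi, I.3.8]. By (i), $w$ comes from the connected part at $\mathfrak z$. Since Frobenius has no fixed vector on $M$ over $K$, it comes from the formal group. So $w\in H$, and we may assume $w\in\varepsilon H$.

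Let $w'\in\varepsilon^\vee H'$. Apply (3.8) to $w+T\dot w$ and $w'$, subtract the coboundary of $\beta$, and divide by $T$. This gives the cocycle
$$s\mapsto z_s(\dot w,w')+\lambda(s)\,s\beta$$
with values in $\mathcal N$. At $v\in S$ we have $\lambda=0$, and both $\dot w$ and $w'$ come from local points. So the invariant at $v$ is zero. At $\mathfrak z$, condition (i) lets us normalize $\dot w$ so that the first term vanishes. So the invariant there is $\pm\lambda(\mathbf b(w,w'))$.

The invariants sum to zero, so $\lambda(\mathbf b(w,w'))=0$ for all $w'$. This contradicts the choice of $\lambda$. ∎

## 4. Appendix (a Stepanov bound in codimension two)

The following argument is Stepanov's method of auxiliary polynomials. It is close in spirit to Heath-Brown's treatment of the truncated logarithm [HB].

**Proposition 4.1.** *Let $\mathcal Y$ be an irreducible affine variety of dimension $f$ over $\mathbb K=\mathbb F_q(\vartheta)$, in affine space with coordinates $Z$. For $m$ in an infinite set, let $z_m$ be a $\mathbb K$-point of that affine space. For each large $a$, let $I_a\subseteq\mathbb F_q(\vartheta_a)[Z]$ be an ideal, with a chosen finite set of generators. Assume that the following hold for some constant $c$.*

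* *(a) The coordinates of $z_m$ have numerators and a common denominator of degree at most $cq^m$.*
* *(b) A polynomial over $\mathbb K$ vanishes at $z_m$ for all large $m$ if it vanishes on $\mathcal Y$, and for only finitely many $m$ otherwise.*
* *(c) For $b\ge1$, the polynomials of degree at most $b$ span a space of dimension at most $cb^{f-2}$ modulo $I_a$.*

*Let $N(a,m)$ be the number of $\theta\in\overline{\mathbb F}_q$ such that $z_m(\theta)$ is defined and the generators of $I_a$ vanish at $\vartheta_a=\theta^{1/q^a}$, $Z=z_m(\theta)$. Then*
$$\lim_{a\to\infty}\ \limsup_{m\to\infty}\ N(a,m)/q^{m+a}=0.$$

*Proof.* Fix a large $b$, put $s=\lfloor b^2/(c\,f!)\rfloor$, and let $q^a\ge s$. Choose $f$ coordinates which are algebraically independent on $\mathcal Y$. The polynomials of degree at most $b$ in these coordinates, with coefficients in $\mathbb F_q(\vartheta_a)$, form a $\mathbb K$-vector space of dimension $q^a\binom{b+f}{f}$.

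The Hasse derivatives $\partial^{[i]}$ with respect to $\vartheta_a$ are $\mathbb K$-linear for $i<q^a$. By (c), the conditions
$$\partial^{[i]}P\in I_a\qquad(0\le i<s)$$
amount to at most $q^a s\,c\,b^{f-2}$ linear equations. So they have a solution $P\ne0$. We may assume $P\in\mathbb F_q[\vartheta_a,Z]$.

Put $P_m(\vartheta_a)=P\big(\vartheta_a,z_m(\vartheta_a^{q^a})\big)$. The polynomial $P^{q^a}$ is defined over $\mathbb K$ and does not vanish on $\mathcal Y$. So $P_m\ne0$ for large $m$, by (b). By (a), its numerator has degree at most $cb\,q^{m+a}+O(1)$, where the implied constant is independent of $m$.

Derivatives of order less than $q^a$ treat $z_m(\vartheta_a^{q^a})$ as a constant. Hence $P_m$ vanishes to order at least $s$ at $\theta^{1/q^a}$, for each $\theta$ counted by $N(a,m)$, outside a finite set independent of $m$. It follows that
$$\limsup_{m\to\infty}N(a,m)/q^{m+a}\le cb/s=O(1/b).$$
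Since $b$ is arbitrary, this proves the proposition. ∎

## References

* [ABBL] B. Anglès, A. Bandini, F. Bars, I. Longhi, *Iwasawa main conjecture for the Carlitz cyclotomic extension and applications*, Math. Ann. 376 (2020).
* [Am] E. Ambrosi, *Perfect points of abelian varieties*, arXiv:2103.16568.
* [AM] M. Artin, J. S. Milne, *Duality in the flat cohomology of curves*, Invent. Math. 35 (1976).
* [BL] A. Bandini, I. Longhi, *Control theorems for elliptic curves over function fields*, Int. J. Number Theory 5 (2009).
* [BM] P. Berthelot, W. Messing, *Théorie de Dieudonné cristalline III*, in The Grothendieck Festschrift I (1990).
* [BP] W. Bley, C. D. Popescu, *Geometric main conjectures in function fields*, arXiv preprint (2022).
* [Ch] G. Chinta, *Analytic ranks of elliptic curves over cyclotomic fields*, J. Reine Angew. Math. 544 (2002).
* [DA] M. D'Addezio, *Parabolicity conjecture of $F$-isocrystals*, Ann. of Math. 198 (2023).
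* [dJ] A. J. de Jong, *Homomorphisms of Barsotti–Tate groups and crystals in positive characteristic*, Invent. Math. 134 (1998).
* [DG] M. Demazure, P. Gabriel, *Groupes algébriques I*, Masson (1970).
* [HB] D. R. Heath-Brown, *An estimate for Heilbronn's exponential sum*, in Analytic Number Theory, Vol. 2, Birkhäuser (1996).
* [HKR] C. Hall, J. Keating, E. Roditty-Gershon, *Variance of arithmetic sums and $L$-functions in $\mathbb F_q[t]$*, Algebra Number Theory 13 (2019).
* [KPS] P. Koymans, C. Pagano, M. Shusterman, *Chowla's non-vanishing conjecture over $\mathbb F_q(T)$*, arXiv:2609.11855.
* [KT] K. Kato, F. Trihan, *On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$*, Invent. Math. 153 (2003).
* [Mi] J. S. Milne, *Arithmetic Duality Theorems*, 2nd ed. (2006).
* [OT] T. Ochiai, F. Trihan, *On the Selmer groups of abelian varieties over function fields of characteristic $p>0$*, Math. Proc. Cambridge Philos. Soc. 146 (2009).
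* [Pa] A. Pál, *The $p$-adic monodromy group of abelian varieties over global function fields of characteristic $p$*, arXiv:1512.03587.
* [PR] B. Perrin-Riou, *Théorie d'Iwasawa et hauteurs $p$-adiques*, Invent. Math. 109 (1992).
* [Ri] K. Ribet, *Kummer theory on extensions of abelian varieties by tori*, Duke Math. J. 46 (1979).
* [Ro] D. Rohrlich, *On $L$-functions of elliptic curves and cyclotomic towers*, Invent. Math. 75 (1984).
* [Sa1] W. Sawin, *The equidistribution of $L$-functions of twists by Witt vector Dirichlet characters over function fields*, arXiv:1805.04330.
* [Sa2] W. Sawin, *Square-root cancellation for sums of factorization functions over squarefree progressions in $\mathbb F_q[t]$*, arXiv:2102.09730.
* [Se] J.-P. Serre, *Groupes proalgébriques*, Publ. Math. IHÉS 7 (1960).
* [Si] W. Sinnott, *Dirichlet series in function fields*, J. Number Theory 128 (2008).
* [Tr] F. Trihan, *A note on semistable Barsotti–Tate groups*, J. Math. Sci. Univ. Tokyo 15 (2008).
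* [TTT] K.-S. Tan, F. Trihan, K.-W. Tsoi, *Iwasawa main conjecture for ordinary semistable elliptic curves over global function fields*, arXiv:2603.11615.
* [Ul1] D. Ulmer, *$p$-descent in characteristic $p$*, Duke Math. J. 62 (1991).
* [Ul2] D. Ulmer, *Geometric non-vanishing*, Invent. Math. 159 (2005).
* [Vo] J. F. Voloch, *Explicit $p$-descent for elliptic curves in characteristic $p$*, Compositio Math. 74 (1990).
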